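# Exceptional rational functions of prime-power degree in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p$ be the characteristic of $\mathbb F_q$, and put $k=\overline{\mathbb F}_q$. A function $f\in\mathbb F_q(X)$ is *exceptional* if it permutes $\mathbb P^1(\mathbb F_{q^m})$ for infinitely many $m$. Two functions are *equivalent* if they differ by composition on both sides with degree-one functions over $\mathbb F_q$.

If $\sqrt q>2(n-2)^2+1$, the permutation rational functions of degree $n$ are exactly the exceptional ones. A function is exceptional if and only if it is a composition of indecomposable exceptional functions [DZ, Lemmas 1.6, 1.10].

**Previous results.**

- Ferraguti–Micheli [FM] classified permutation rational functions of degree 3. Ding–Zieve [DZ] and Hou [H] treated degree 4.
- Ding–Zieve also classified exceptional functions of degree 8, and indecomposable ones of degrees 32 and 128. They left degree 16 open and singled out degree 9 as difficult.
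- Tang–Fan [TF] classified exceptional functions of degree 5.
- Fan [F1, F2, F3] classified indecomposable functions under the assumption that the Galois closure has genus 0 or 1. A later version of [F3] announces a classification of exceptional polynomials.
- Guralnick–Müller–Saxl [GMS] solved the analogous problem over number fields. Their branch-cycle method applies in characteristic $p$ only to tamely ramified functions.

We treat all primes, prime squares and prime cubes, and a range of higher powers, allowing wild ramification. Write $D_m$ for the dihedral group of order $m$. The answer involves five types of function.

**(I)** $X^\ell$, Rédei functions and Dickson polynomials, of prime degree $\ell\ne p$.

**(II)** *Subadditive* polynomials $S\in\mathbb F_q[X]$. These satisfy $S(X^d)=L(X)^d$ for some additive $L\in k[X]$ and some $d$ prime to $p$.

**(III)** *Elliptic* functions $E/\Gamma\to(E/V)/\Gamma$, of degree $|V|=\ell$ or $\ell^2$. Here $E/\mathbb F_q$ is an elliptic curve and $V\subseteq E[\ell](k)$ is a Frobenius-stable subgroup. The group $\Gamma\ne1$ is a Frobenius-stable group of automorphisms of the curve $E_k$ that normalizes $V$ and contains no nontrivial translation.

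**(IV)** Polynomials of degree $Q^2$, with $Q$ a power of $p$, whose geometric monodromy group is $\mathbb F_{Q^2}\rtimes D_{2(Q+1)}$ (see [GM]).

**(V)** Functions of degree $n=\ell^2$ with geometric monodromy group $C_\ell^2\rtimes G_0$, where $(n,G_0)$ is one of
$$(9,D_8),\quad(25,S_3),\quad(25,D_{12}),\quad(25,C_4\circ D_8),\quad(121,\mathrm{GL}_2(3)).$$

The criteria for exceptionality in (I)–(III) are known. In (I) they are $\ell\nmid q-1$, $\ell\nmid q+1$ and $\ell\nmid q^2-1$ respectively. In (II), $S$ has no root in $\mathbb F_q^*$. In (III), Frobenius preserves no $\Gamma$-orbit in $V\setminus\{0\}$.

**Theorem 1.** *Let $f\in\mathbb F_q(X)$ be indecomposable and exceptional of degree $n=\ell^r$, with $\ell$ prime. Assume one of the following.*

- *(a) $r\le3$.*
- *(b) $n=16$.*
- *(c) $\ell\ge\max(29,r+3)$, and no geometric fibre of $f$ has all its multiplicities divisible by $p$. The fibre condition is automatic if $\ell\ne p$.*

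*Then $f$ is equivalent to a function of one of the types (I)–(V).*

All five groups in (V) occur, as reductions of the examples in [GMS, Theorem 1.4(c)].

**Corollary 2.** *Over every finite field:*

1. *An indecomposable exceptional function of degree $\ell^2$, with $\ell\notin\{3,5,11\}$, is elliptic if $\ell\ne p$. It is equivalent to a polynomial of type (II) or (IV) if $\ell=p$.*
2. *An indecomposable exceptional function of degree $\ell^3$ has $\ell=p$ and is equivalent to a subadditive polynomial.*
3. *An indecomposable exceptional function of degree 16 has $p=2$ and is equivalent to a polynomial of type (II) or (IV).*
4. *An exceptional function of squarefree degree $n>1$ is a composition of prime-degree functions equivalent to ones of types (I)–(III).*

Parts 1 and 2 extend the Ding–Zieve results on exceptional functions of degrees $2^2$ and $2^3$ to every prime. Part 3 treats the degree left open in their theorem on degree 32.

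**What is new.** The new content is Theorem 1 for $r\ge2$, with no assumption that $f$ is tame, is a polynomial, or has a Galois closure of small genus. The case $r=1$ also follows from Guralnick's theorem on Frobenius monodromy groups [G4] and the classifications in genus 0 and 1. I claim no novelty for that case or for polynomials. For types (IV) and (V) the theorem gives the monodromy group, not equations. Its proof uses no computer calculation, and uses the classification of finite simple groups through [G1] and [G2].

## 2. Setup

An inseparable indecomposable function is equivalent to $X^p$, so assume that $f$ is separable. Put $t=f(x)$, and let $k(C)$ be the Galois closure of $k(x)/k(t)$. Let $G\trianglelefteq A$ be the geometric and arithmetic monodromy groups. By [DZ, Lemma 2.4], $A$ is primitive, $A/G$ is cyclic, and the diagonal is the only $A$-stable $G$-orbit on ordered pairs.

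A *Frobenius element* is an automorphism of $k(C)$ that fixes $t$ and induces the $q$-th power map on $k$. We use the same name for its image in $A$ or in a quotient of $A$. Frobenius elements permute the points of $C$, and their images form a coset generating $A/G$.

**Lemma 3.** *We have $A=V\rtimes A_0$ and $G=V\rtimes G_0$, where $V=\mathbb F_\ell^r$ and $A_0\le\mathrm{GL}(V)$ is irreducible.*

*Proof.* Otherwise, by the O'Nan–Scott theorem, $A$ has a unique minimal normal subgroup $S^m\le G$. It acts on a product $\Delta^m$, with $S$ nonabelian simple and $|\Delta|$ a prime power. By [G1], $S$ is 2-transitive on $\Delta$ or has subdegrees $1,10,16$. So $S$ has a unique largest orbit $O$ on $\Delta^2$. Then $O^m$ is the unique largest $S^m$-orbit on pairs. It is a nondiagonal $A$-stable $G$-orbit, a contradiction. ∎

By Clifford's theorem, $V$ is a semisimple $G_0$-module, and $V^{G_0}=0$ unless $G_0=1$. An element has eigenvalue 1 on $V$ exactly when it does on the dual $V^*$. So exceptionality says:

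> **(E)** No Frobenius element of $A_0$ has eigenvalue 1. Equivalently, no $G_0$-orbit on $V\setminus\{0\}$, or on $V^*\setminus\{0\}$, is $A_0$-stable.

Call $G_0$ *semiregular* if it acts freely on the nonzero vectors.

For a finite group acting faithfully on a curve $Z$, let $H(Z)$ be its representation on first étale cohomology at an auxiliary prime, viewed over $\mathbb C$. We use these standard facts.

- $H(Z)$ is symplectic and has a rational character.
- $H(Z)^B=H(Z/B)$ has dimension $2g(Z/B)$ for each subgroup $B$.
- An element $h\ne1$ has $2-\operatorname{tr}h$ fixed points, counted with positive multiplicities.

Put $Y=C/V$. For $0\ne\psi\in V^*$, let $G_\psi$ be its stabilizer in $G_0$, and put $Y_\psi=Y/G_\psi$. Extend $\psi$ to a homomorphism on $VG_\psi$ by $\psi(h)=\psi(h(v)-v)$, which is independent of $v\in V$. This defines a cyclic cover $Y'_\psi\to Y_\psi$ of degree $\ell$, whose pullback to $Y$ is $C/\ker(\psi|_V)$.

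The next lemma uses a standard character decomposition. Its use in bounding genera goes back to Guralnick (see [G3]).

**Lemma 4.** *For each $\psi\ne0$, one of the following holds.*

- *$Y_\psi$ has genus 1 and $Y'_\psi\to Y_\psi$ is étale.*
- *Both curves have genus 0. The cover then has two branch points if $\ell\ne p$. If $\ell=p$, it has one branch point and an equation $w^p-w=u$ with $\deg u=1$.*

*If $G_0$ is semiregular, then $g(C)=g(Y)\le1$.*

*Proof.* Let $\zeta=e^{2\pi i/\ell}$. Decomposing $\mathbb C[V]$ under $V$ gives
$$\operatorname{Ind}_{G_0}^G1=1+\sum_\psi\operatorname{Ind}_{VG_\psi}^G\zeta^\psi,$$
where $\psi$ runs over representatives of the nonzero orbits. Since $C/G_0=\mathbb P^1$, Frobenius reciprocity shows that no character $\zeta^{a\psi}$ of $VG_\psi$, with $a\in\mathbb F_\ell^*$, occurs in $H(C)$. Thus $g(Y'_\psi)=g(Y_\psi)$. By Riemann–Hurwitz the different has degree $(\ell-1)(2-2g(Y_\psi))$, which gives the alternatives.

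If $G_0$ is semiregular, then $Y_\psi=Y$ and no nontrivial character of $V$ occurs in $H(C)$. Hence $H(C)=H(Y)$. ∎

**Lemma 5.** *If $n\in\{2,3,4,8,9,16,27\}$ and $G_0$ is not semiregular, then $(n,G_0)$ is one of:*

- *$(9,D_8)$;*
- *$(16,D_{10})$, with three orbits of length 5 permuted transitively by $A_0$;*
- *$(27,C_2^2)$, the diagonal matrices of determinant 1, with eight nonzero orbits, two of them regular;*
- *$(27,C_{13}\rtimes C_3)$, with two orbits of length 13.*

*Proof.* For $r=1$ there is nothing to prove. For $n=4,8$, the group $A_0$ is transitive on the 3 or 7 nonzero vectors, so (E) forces $G_0=1$.

Let $n=9$. If $3$ divides $|G_0|$, then $G_0$ contains $\mathrm{SL}_2(3)$, which is transitive. Otherwise $G_0$ is a subgroup of the semidihedral group of order 16 that contains a reflection and fixes no nonzero vector. The whole group is transitive, and $C_2^2$ has a unique orbit of length 4. This leaves $D_8$.

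Let $n=16$. Some $A_0$-orbit of nonzero vectors has odd length. It splits into at least three $G_0$-orbits, all of length 3 or all of length 5, and each sums to zero.

- Orbits of length 3 give three pairwise complementary invariant planes, so $V\cong W\oplus W$ and $G_0\le\mathrm{GL}_2(2)$. But $C_3$ is semiregular, and $S_3$ has a unique orbit of length 6.
- An orbit of length 5 spans $V$ and embeds $G_0$ in $S_5$. The other ten nonzero vectors are the sums of pairs. They form two orbits, so $G_0$ is $D_{10}$ or the semiregular group $C_5$.

Let $n=27$. Either $A_0$ contains $\mathrm{SL}_3(3)$, or it lies in $\{\pm1\}\times(C_{13}\rtimes C_3)$, or it is monomial. In the first case $G_0$ is transitive. In the second, the only intransitive normal subgroup that is not semiregular is $C_{13}\rtimes C_3$. In the third, a nondiagonal normal subgroup is transitive on the six vectors $\pm e_i$, and the full diagonal group has a unique orbit of length 8. This leaves $C_2^2$. ∎

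## 3. The case where $C\to Y$ is ramified

For $y\in Y$, let $V_y\le V$ be the inertia group above $y$. Put $\Sigma=\{y:V_y\ne0\}$, and assume in this section that $\Sigma\ne\emptyset$. The $V_y$ span an $A_0$-stable subspace, so they span $V$.

Put $\operatorname{supp}\psi=\{y:\psi(V_y)\ne0\}$. This set maps into the branch locus of $Y'_\psi\to Y_\psi$. By Lemma 4, for $\psi\ne0$ it is one $G_\psi$-orbit if $\ell=p$, and at most two $G_\psi$-orbits if $\ell\ne p$.

**Proposition 6.** *If $\ell=p$, then, for any $r$, the function $f$ is equivalent to a polynomial of type (II) or (IV).*

*Proof.* **Step 1: $f$ is equivalent to a polynomial.** A vector space is not a union of two proper subspaces, so any two points of $\Sigma$ lie in a common support. Thus $G_0$ is transitive on $\Sigma$. Fix $y\in\Sigma$, let $I$ be its stabilizer in $G_0$, and choose a Frobenius element $s$ fixing $y$. Write $a\sim b$ if $a,b\in V_y^*$ lie in the same $I$-orbit.

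Let $y'\in\Sigma$, and choose $g\in G_0$ with $gy'=y$. If $y,y'\in\operatorname{supp}\psi$, then $hy=y'$ for some $h\in G_\psi$. Since $gh\in I$, we get
$$\psi|_{V_y}\sim(g\psi)|_{V_y}.\tag{1}$$
The right side depends only on $\psi|_{V_{y'}}$.

Suppose $V_{y'}\ne V_y$. Choose $\varphi$ vanishing on $V_{y'}$ with $c=\varphi|_{V_y}\ne0$. Any $a\in V_y^*\setminus\{0,-c\}$ extends to some $\psi$ that is nonzero on $V_{y'}$. Applying (1) to $\psi$ and $\psi+\varphi$ gives $a\sim a+c$. So the set
$$M=\{c\in V_y^*\setminus\{0\}: a\sim a+c\text{ for all }a\ne0,-c\}$$
is nonempty. It is also $s$-stable.

If $c,c'\in M$ and $c+c'\ne0$, then $c\sim c+c'\sim c'$. Also $c\sim2c\sim\dots\sim-c$. Hence $M$ lies in a single $I$-orbit. Some element of $Is$ therefore has eigenvalue 1 on $V_y^*$, and so on $V_y$. This contradicts (E).

So all the groups $V_y$ with $y\in\Sigma$ coincide, and they equal $V$. Thus $f$ is totally ramified above the image of $\Sigma$. That point and its unique preimage are Frobenius-stable. Moving both to $\infty$ makes $f$ a polynomial.

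**Step 2: the group.** Every support now equals $\Sigma$, so $I$ and $G_0$ have the same orbits on $V^*$. The fixed space of a characteristic subgroup of $I$ is therefore stable under $G_0$ and $s$. It is zero unless the subgroup is trivial. It follows that the wild inertia is trivial, and then that the cyclic group $I$ is semiregular. Put $d=|I|$.

The map $Y\to Y_\psi$ is thus unramified on $\Sigma$. By Lemma 4, the Artin–Schreier class of $\psi$ on $Y$ is represented by a function $u_\psi$ with polar divisor $\Sigma$. A function $w^p-w$ with at most simple poles is constant. So $\psi\mapsto u_\psi$ is additive and equivariant modulo constants. The polar coefficient at $y$ identifies $V^*$ with a subspace of $k$ over $F=\mathbb F_p(\mu_d)$, on which $I$ acts as $\mu_d$.

If $\dim_FV^*\ge2$, then $G_0$ preserves every $F$-line. It therefore consists of scalars, and $G_0=I$.

Otherwise we may take $V^*=F$, and $\mu_d\ne F^*$ by (E). The Carlitz–McConnel theorem [Mc] says that a map $F\to F$ whose difference quotients lie in a proper subgroup of $F^*$ has the form $a\mapsto ca^{p^j}+c'$. Hence $G_0=\mu_d\rtimes B$, where $B\le\operatorname{Aut}F$ acts regularly on $\Sigma$.

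In suitable local parameters, the polar coefficients of $u_a$ are the $\sigma(a)$ with $\sigma\in B$. By independence of characters, some $k$-linear combination of the $u_a$ has a single simple pole. So $Y=\mathbb P^1$. If $B\ne1$, then $I\ne1$ fixes every point of $\Sigma$, so $|B|=2$. Write $|F|=Q^2$. The involution in $B$ interchanges the fixed points of $I$, so it inverts $I$, and $d\mid Q+1$. Also $a^{Q-1}\in\mu_d$ for all $a\in F^*$, so $d=Q+1$. This is type (IV).

Finally suppose $G_0=I$. Then $C=\mathbb P^1$ by Lemma 4, and $G$ is a group of maps $w\mapsto\zeta w+v$. Up to affine changes over $k$, we have $x=w^d$ and $t=L(w)^d$, where $L(w)=\prod_{v\in V}(w-v)$. If $d=1$, then $f-f(0)$ is additive. If $d>1$, the unique finite branch point and its unique unramified preimage are $\mathbb F_q$-rational. Moving both to 0 gives type (II). ∎

**Proposition 7.** *Suppose $\ell\ne p$, and that $\ell\ge5$ or $n$ is as in Lemma 5. Then $G_0$ is semiregular, or $(n,G_0)$ is $(9,D_8)$ or $(25,S_3)$.*

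*Proof.* Assume $G_0$ is not semiregular, so $r\ge2$. For $y\in\Sigma$, let $v_y$ be the generator of $V_y$ whose tame character is a fixed primitive $\ell$-th root of unity. Then $v_{gy}=gv_y$ for $g\in G_0$, and $\sum_yv_y=0$ by Kummer theory. The set $S=\{v_y\}$ spans $V$, and each $\psi$ takes at most two nonzero values on $S$.

Let $\ell\ge5$. Then $S$ contains no three independent vectors, so $r=2$. It also contains no two distinct proportional vectors. If $|S|=2$, then $G_0$ fixes the sum of the two vectors, which is impossible. So $|S|\ge3$.

Given three vectors of $S$, each $\psi$ kills one of them or the difference of two of them. There are $\ell+1$ functionals up to scalars, so $\ell+1\le6$ and $\ell=5$.

Suppose $S$ has four distinct vectors. Four of the six functionals kill one of them, and each takes equal values on some pair of the rest. The other two functionals each take equal values on at least two pairs. This gives eight coincidences, but the six pairs supply only one each. So $|S|=3$ and $G_0\le S_3$. A group of order 2 would fix a vector of $S$, and $C_3$ is semiregular. Hence $G_0=S_3$.

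For $\ell\le3$, let $N$ be the number of nonzero $G_0$-orbits. Counting pairs $(\psi,y)$ with $y\in\operatorname{supp}\psi$ gives
$$(\ell-1)\ell^{r-1}|\Sigma|\le2\sum_{\psi\ne0}|G_\psi|=2N|G_0|.$$
This fails in the last three cases of Lemma 5:

- For $(16,D_{10})$, the set $S$ is $A_0$-stable, so $|\Sigma|\ge15$, and $120>60$.
- For $(27,C_2^2)$, the relation $\sum v_y=0$ forces $|\Sigma|\ge4$, and $72>64$.
- For $(27,C_{13}\rtimes C_3)$, we have $|\Sigma|\ge13$, and $234>156$. ∎

## 4. The étale case: general constraints

In §§4–7 we assume that **$C\to Y$ is étale and $g(Y)\ge2$**. By Lemma 4, every $G_\psi$ is nontrivial. A semisimple abelian linear group has a regular orbit, so $G_0$ is nonabelian. When $r$ is prime, Clifford's theorem then shows that $G_0$ is absolutely irreducible. Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

**Lemma 8.** *Let $\psi\ne0$.*

1. *If $g(Y_\psi)=0$, some inertia group of $C$ over the $t$-line contains an $\ell$-element $h\in VG_\psi$ with $\psi(h)\ne0$. In particular $\ell$ divides $|G_\psi|$. If also $\ell=p$, some fibre of $f$ has all multiplicities divisible by $p$.*
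2. *Suppose $g\psi=\lambda\psi$ with $g\in G_0$. If $g(Y_\psi)=1$, the order of $\lambda$ divides the order of $g$ on $H(Y_\psi)$, which is $1,2,3,4$ or $6$. If $g(Y_\psi)=0$ and $\ell\ne p$, then $\lambda=1$ when $g$ fixes both branch points, and $\lambda=-1$ when it interchanges them.*
3. *Each composition factor of $V^*\otimes\overline{\mathbb F}_\ell$ occurs in the reduction modulo $\ell$ of a constituent of $H(Y)$.*
4. *Let $\rho$ be an irreducible constituent of $H(Y)$ with $\rho^{G_\psi}\ne0$, and let $K$ be its character field.*
   - *If $\rho$ is symplectic, then $K=\mathbb Q$, $\dim\rho^{G_\psi}=2$, and $\rho$ has Schur index 2.*
   - *Otherwise $\dim\rho^{G_\psi}=1$, the field $K$ is $\mathbb Q$ or imaginary quadratic, and $\rho$ is realizable over $K$. Moreover $H(Y)^{G_\psi}=(\rho\oplus\rho^*)^{G_\psi}$.*

*Proof.* (1) The element $h$ comes from a branch point of $Y'_\psi\to Y_\psi$. Inertia groups meet $V$ trivially, so $h$ has nontrivial image in $G_\psi$. Since $\psi(h)\ne0$, the affine map $h$ has no fixed point on $V$. If $\ell=p$, the wild inertia group thus has no fixed point. Every inertia orbit then has length divisible by $p$.

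(2) The element $g$ acts on $Y_\psi$ and multiplies the class of the cover by $\lambda^{\pm1}$. In genus 1, translations act trivially on this class, and an automorphism fixing the origin has order $1,2,3,4$ or $6$. In genus 0 the cover is $w^\ell=u$, and $g$ sends $u$ to $cu^{\pm1}$.

(3) The cover gives an equivariant embedding of $V^*$ in $H^1_{\text{ét}}(Y,\mathbb F_\ell)=H^1_{\text{ét}}(Y,\mathbb Z_\ell)/\ell$. If $\ell\ne p$, then $H^1_{\text{ét}}(Y,\mathbb Q_\ell)$ affords $H(Y)$. If $\ell=p$, it is the slope-zero summand of crystalline cohomology, and crystalline cohomology has the same character as $H(Y)$.

(4) We have $\dim H(Y)^{G_\psi}\le2$, and every Galois conjugate of $\rho$ occurs in $H(Y)$. If $\rho$ is symplectic, then $\dim\rho^{G_\psi}$ is even. Otherwise the symplectic representation $H(Y)$ contains $\rho\oplus\rho^*$. This gives the dimensions and the fields. The Schur index divides $\dim\rho^{G_\psi}$, since that is the multiplicity of $\rho$ in a permutation representation. ∎

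If $\ell\nmid|G_0|$, each irreducible summand of $V^*$ lifts to characteristic zero, preserving the dimension of the fixed space of every subgroup. By (3), the lift occurs in $H(Y)$.

**Corollary 9.** *Among the cases of Lemma 5, only $(9,D_8)$ is possible here.*

*Proof.* The group $C_2^2$ has a regular orbit. For $D_{10}$ or $C_{13}\rtimes C_3$, part (3) gives a faithful irreducible constituent of $H(Y)$. It has a nonzero vector fixed by $G_\psi$, which is $C_2$ or $C_3$ respectively. Its character field is $\mathbb Q(\sqrt5)$ or quartic, contrary to (4). ∎

## 5. Large primes

**Proposition 10.** *If $\ell\ge29$, then $\ell$ divides $|G_0|$.*

*Proof.* Suppose not. Let $W$ be an irreducible summand of $V^*$, and let $\rho$ be an irreducible constituent of its lift. The constituents of the lift are Galois conjugate, so $\rho^{G_\psi}\ne0$ for all nonzero $\psi\in W$.

Let $U$ be the irreducible $\mathbb QG_0$-module containing $\rho$. Put $D=\dim_{\mathbb Q}U$ and $\Delta=\operatorname{End}_{G_0}U$. Lemma 8(4) gives
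$$D\le2\dim W,\qquad\dim_\Delta U^{G_\psi}=1\quad(0\ne\psi\in W).\tag{2}$$

Fix an invariant Euclidean inner product on $U\otimes\mathbb R$. For a $G_0$-stable lattice $\Lambda\subset U$, let $m(\Lambda)$ be the least squared length of a nonzero vector, and put
$$\gamma(\Lambda)=m(\Lambda)/\operatorname{covol}(\Lambda)^{2/D}.$$
The shortest vectors span $U$, so $\gamma\ge1$ by Hadamard's inequality. Choose $\Lambda$ with $\gamma(\Lambda)<\frac{29}{28}\inf\gamma$, and scale the inner product so that $m(\Lambda)=1$.

The semisimple module $\Lambda/\ell\Lambda$ has $W$ as a quotient. The kernel $\Lambda'$ of $\Lambda\to W$ has index at least $\ell^{D/2}$ by (2). Hence
$$m(\Lambda')>\tfrac{28}{29}\,\ell\ge28.$$

Let $\xi_1\in\Lambda$ have length 1, and suppose $U\ne\Delta\xi_1$. Choose $\xi_2=\pm g\xi_1\notin\Delta\xi_1$, with $g\in G_0$ and $\langle\xi_1,\xi_2\rangle\ge0$. Minimality gives $\langle\xi_1,\xi_2\rangle\le\frac12$. So $\xi=\xi_1+2\xi_2$ satisfies $0<|\xi|^2\le7$, and its image $\psi\in W$ is nonzero.

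For $h\in G_\psi$, the vector $h\xi-\xi$ lies in $\Lambda'$ and has squared length at most 28. It is therefore zero, that is,
$$h\xi_1-\xi_1=-2(h\xi_2-\xi_2).$$
If this vector is nonzero, its length is at least 2. That forces $h\xi_1=-\xi_1$ and $h\xi_2=\xi_1+\xi_2$, which is impossible because $|\xi_1+\xi_2|^2\ge2$. So $G_\psi$ fixes both $\xi_1$ and $\xi_2$, contradicting (2).

Thus $\dim_\Delta U=1$. By (2), the stabilizer of any nonzero vector of $W$ acts trivially on $U$, hence on $W$. Now decompose $V^*$ into irreducible summands, and take $\psi$ with every component nonzero. Then $G_\psi=1$, a contradiction. ∎

**Proposition 11.** *Hypothesis (c) of Theorem 1 cannot hold.*

*Proof.* Suppose it holds. By Lemma 8(1) and (2), every eigenvalue in $\mathbb F_\ell$ of an element of $G_0$ has order at most 6.

Let $B$ be the subgroup generated by the elements of order $\ell$ in $G_0$. It is nontrivial by Proposition 10. It is normal in $A_0$, so it has no nontrivial normal $\ell$-subgroup. By [G2, Theorem B], such a subgroup of $\mathrm{GL}_r(\ell)$, with $r\le\ell-3$ and $\ell>11$, is a central product of quasisimple groups of Lie type in characteristic $\ell$.

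So $G_0$ contains a nontrivial image of $\mathrm{SL}_2(\ell)$. This group has a composition factor $\operatorname{Sym}^j(\mathbb F_\ell^2)$ on $V^*$ with $j\ge1$. For a primitive root $a$, the element $\operatorname{diag}(a,a^{-1})$ then has eigenvalue $a$ or $a^2$. Its order is at least 14, a contradiction. ∎

## 6. Prime squares

**Proposition 12.** *If $r=2$ and $\ell\ge5$, then $(n,G_0)$ is $(25,D_{12})$, $(25,C_4\circ D_8)$ or $(121,\mathrm{GL}_2(3))$.*

*Proof.* If $\ell$ divides $|G_0|$, then $G_0\supseteq\mathrm{SL}_2(\ell)$, contrary to (E). So $V^*$ lifts to an irreducible constituent $\rho$ of $H(Y)$. Each $G_\psi$ fixes exactly a line. By Lemma 8(4), $\rho$ is realizable over $\mathbb Q$ or an imaginary quadratic field.

The groups $G_\psi$ generate a complex reflection group $R\trianglelefteq A_0$ with exactly $\ell+1$ mirrors. By the Shephard–Todd classification [LT], the rank-two reflection groups over such fields with at least six mirrors are as follows.

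| Mirrors | $\ell$ | $R$ |
|---|---|---|
| 6 | 5 | $G(6,6,2)=D_{12}$, $G(4,2,2)=C_4\circ D_8$, $G(4,1,2)$, $G_8$ |
| 8 | 7 | $G(6,j,2)$ for $j=1,2,3$, and $G_5$ |
| 12 | 11 | $G_{12}=\mathrm{GL}_2(3)$ |

The group $G_8$ is transitive on $V^*\setminus\{0\}$. For $G(4,1,2)$ and $G(6,j,2)$ with $j\le3$, the two coordinate axes form the only orbit of mirrors of length 2, and the nonzero vectors on them form one orbit. So (E) excludes these groups.

If $R=G_{12}$, the field is $\mathbb Q(\sqrt{-2})$, whose roots of unity are $\pm1$. The projective image $S_4$ is self-normalizing, so $G_0=R$.

Since every $G_\psi$ lies in $R$, the group $G_0/R$ acts freely on the nonzero $R$-orbits. By (E) it is not transitive on them. The groups $G_5$, $G(4,2,2)$ and $D_{12}$ have 2, 3 and 4 orbits. The normalizer of $D_{12}$ is $\Gamma\mathrm L_1(25)$, with cyclic quotient of order 4. Hence $G_0=R$, or $G_0=D_{12}\mu_4=S_3\times\mu_4$.

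It remains to exclude $S_3\times\mu_4$ and $G_5$. By Lemma 8(4), $H(Y)$ is the sum of $\rho\oplus\bar\rho$ and constituents that have no nonzero fixed vector under any $G_\psi$.

**The group $S_3\times\mu_4$.** The stabilizers are $\langle\tau\rangle$ and $\langle-\tau\rangle$, for transpositions $\tau$. So the extra constituents are linear characters trivial on $-1$. Let $m$ be their number, and let $a$ have order 3. Then $\operatorname{tr}(-a)=2+m\le2$, so $m=0$. Now $ia$ has trace 0, so it has a fixed point on $Y$. Its square has trace 2, so it has none. This is a contradiction.

**The group $G_5=\mathrm{SL}_2(3)\times\langle\omega\rangle$.** Here $\omega$ is a scalar of order 3. Choose $a,j\in\mathrm{SL}_2(3)$ of orders 3 and 4. The stabilizers are the conjugates of $\langle a\omega\rangle$ and $\langle a\omega^{-1}\rangle$. The irreducible representations without fixed vectors under either are:

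- the symplectic 2-dimensional representation $\eta$ of $\mathrm{SL}_2(3)$;
- the nontrivial characters $\alpha,\bar\alpha$ of $\langle\omega\rangle$;
- the nontrivial linear characters $\beta,\bar\beta$ of $\mathrm{SL}_2(3)$.

Thus
$$H(Y)=\rho+\bar\rho+m_1\eta+m_2(\alpha+\bar\alpha)+m_3(\beta+\bar\beta).$$
The traces of $-a$, $-\omega$ and $j$ are
$$2+m_1+2m_2-m_3,\qquad2-2m_1-m_2+2m_3,\qquad2m_2+2m_3.$$
All are at most 2. Hence $m_2=0$ and $m_1=m_3\le1$.

If $m_1=0$, then $j\omega$ has trace 0 and its square has trace 2, a contradiction as before.

If $m_1=1$, then $-1$ has trace $-4$, so it has between one and six fixed points. These are permuted by $G_0$. The element $\omega$ and all elements of order 4 have trace 2, so they fix no point. Point stabilizers therefore have order at most 6, and all orbits have length at least 12. This is again a contradiction. ∎

## 7. Prime cubes

**Proposition 13.** *The case $r=3$, $\ell\ge5$ is impossible.*

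By the classification of subgroups of $\mathrm{GL}_3(\ell)$ ([Mi]; see [BHR, Tables 8.3, 8.4]), the irreducible group $A_0$ satisfies one of the following.

- **(i)** It contains $\mathrm{SL}_3(\ell)$.
- **(ii)** Its order is prime to $\ell$. It is monomial, or lies in $\Gamma\mathrm L_1(\ell^3)$, or has projective image $\mathrm{Alt}_5$, $\mathrm{Alt}_6$, $\mathrm{PSL}_2(7)$, or a group between $C_3^2\rtimes C_4$ and the Hessian group $C_3^2\rtimes\mathrm{SL}_2(3)$.
- **(iii)** $\Omega_3(\ell)\le A_0\le\mathbb F_\ell^*\times\mathrm{SO}_3(\ell)$.

Since $G_0\supseteq[A_0,A_0]$, condition (E) excludes (i).

### Case (ii)

Let $\rho$ be the lift of $V^*$. It has odd dimension, so it is not symplectic. By Lemma 8(4), its field $K$ is $\mathbb Q$ or imaginary quadratic, and $G_\psi$ fixes only the line $\mathbb F_\ell\psi$.

In a finite unitary group, the product of two reflections with distinct mirrors fixes only the intersection of the mirrors. So some single element of $G_\psi$ fixes only $\mathbb F_\ell\psi$. Thus:

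> **(∗)** Each of the $\ell^2+\ell+1$ lines of $V^*$ is the full fixed space of an element of $G_0$.

*Monomial groups.* For $a\ne0$, the stabilizer of $e_1+ae_2$ does not fix a plane. So it contains an element $h_a$ interchanging $e_1$ and $ae_2$. Then $h_1h_ae_1=ae_1$. The nonzero vectors on the three axes therefore form one $G_0$-orbit, contrary to (E).

*Subgroups of $\Gamma\mathrm L_1(\ell^3)$.* Let $B=G_0\cap\mathbb F_{\ell^3}^*$ have order $m$ modulo scalars, so $m$ is odd. Modulo scalars, the elements outside $B$ lie in $m$ subgroups of order 3, each with at most three eigenlines. By (∗), $3m\ge31$. But the eigenvalues in $\rho$ of a generator of $B$ have degree at most 6 over $\mathbb Q$. So Euler's function satisfies $\phi(m)\le6$, giving $m\le9$, a contradiction.

*Images $\mathrm{Alt}_5$ and $\mathrm{Alt}_6$.* Here $\sqrt5\in K$, which is impossible.

*Image $\mathrm{PSL}_2(7)$.* Here $K=\mathbb Q(\sqrt{-7})$, $\ell\ge11$, and $G_0\le\{\pm1\}\times\mathrm{PSL}_2(7)$. The only one-dimensional fixed spaces are those of the 21 involutions and the 28 subgroups of order 3 of the simple group. Since $49<133$, this contradicts (∗).

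*Hessian groups.* Here $G_0$ contains a scalar $\omega$ of order 3, so $K=\mathbb Q(\sqrt{-3})$ and $\ell\equiv1\pmod3$. We count the lines available for (∗).

| Projective elements | Lines contributed |
|---|---|
| 8 nontrivial elements of the normal $C_3^2$ | 12 "vertices" |
| 9 involutions | 9 "centres" |
| 54 of order 4 | only centres |
| 24 homologies of order 3 | only vertices |
| 48 others of order 3 | at most 72 |
| 72 of order 6 | at most 36 further lines |

For the third row, the eigenvalues are $\lambda,i\lambda,-i\lambda$, and the trace $\lambda\in K$ cannot be $\pm i$. For the last row, each of the 36 cyclic groups has a vertex and a centre among its three eigenlines.

The total is at most $129<13^2+13+1$, so $\ell=7$. The subgroup $C_3^2\rtimes Q_8$ supplies only $21<57$ lines. So $G_0$ projects onto the whole Hessian group, which is transitive on the vertices. The group $G_0$ contains $\omega$, and it contains the negative of a coordinate transposition, which negates a vertex. So the 72 nonzero vectors on the vertices form one $G_0$-orbit. It is $A_0$-stable, contrary to (E).

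### Case (iii)

Put $L=\Omega_3(\ell)\cong\mathrm{PSL}_2(\ell)$, so that $L\le G_0$. Identify $V^*$ with the adjoint module of $\mathrm{SO}_3(\ell)=\mathrm{PGL}_2(\ell)$. Write elements of $A_0$ as $zg$, with $z\in\mathbb F_\ell^*$ and $g\in\mathrm{SO}_3(\ell)$, and view $z$ as a homomorphism. For the characters of $L$ and their reductions, see [B].

The group $L$ is transitive on each nonzero level set of the quadratic form. So (E) gives
$$z(s)\notin\pm z(G_0)\quad\text{for every Frobenius element }s.\tag{3}$$

Fix an isotropic $\psi\ne0$. The group $L$ is transitive on isotropic lines, and a split torus of $L$ multiplies $\psi$ by every nonzero square. By (E), no element of $G_0$ multiplies $\psi$ by a nonsquare. Hence
$$\text{for }zg\in G_0:\qquad g\in L\iff z\text{ is a square}.\tag{4}$$

A nonisotropic $\varphi$ has stabilizer of order prime to $\ell$, so $g(Y_\varphi)=1$ by Lemma 8(1). Every coset of $L$ in $G_0$ contains an element $zg$ with $g$ in a split torus, and this element has eigenvalue $z$ on a nonisotropic vector. By Lemma 8(2),
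$$|z(G_0)|\le6.\tag{5}$$

**Suppose $g(Y_\psi)=0$.** Lemma 8(1) gives a point $c\in C$ whose inertia group $J$ contains an $\ell$-element $h$ with $\psi(h)\ne0$. Since $J$ embeds in $G_0$, the group $\langle h\rangle$ is a Sylow subgroup of $J$, of order $\ell$.

Let $a\in A$ have linear part $zg$ and satisfy $aha^{-1}=h^\nu$. In the adjoint module $g\psi=\nu\psi$. The identity $(a\psi)(aha^{-1})=\psi(h)$ then gives $z\nu^2=1$. Therefore
$$a\psi=\lambda\psi\quad\text{and}\quad z=\lambda^2,\qquad\text{where }\lambda=\nu^{-1}.\tag{6}$$

If $\ell\ne p$, Lemma 8(2) forces $\ell=5$, and an element of $L$ negating $\psi$ interchanges the two branch points on $Y_\psi$. So, whether or not $\ell=p$, the branch points of $Y'_\psi\to Y_\psi$ lie above a single point of the $t$-line. That point is the same for all isotropic $\psi$, so it is Frobenius-stable.

Some Frobenius element $s$ therefore fixes $c$. By Sylow's theorem we may assume that it normalizes $\langle h\rangle$. By (6), $z(s)$ is a square. For $\ell=5$ this contradicts (3), so $\ell=p$.

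For every nonzero square $\lambda$, an element of $L$ sending $\psi$ to $\lambda\psi$ fixes the unique branch point on $Y_\psi$. After multiplication by an element of $VG_\psi$ it lies in $J$, so it normalizes the wild inertia group $\langle h\rangle$. By (6), $z(G_0)$ contains all fourth powers. Since $z(s)$ is a square, (3) forces $p\equiv1\pmod8$. Then (5) and (4) give $p=17$ and $G_0=L\times\mu_4$.

Choose a constituent $\rho$ of $H(Y)$ whose reduction contains $V^*$. For nonisotropic $\varphi$ we have $\rho^{G_\varphi}\ne0$, since $17\nmid|G_\varphi|$. The only irreducible characters of $\mathrm{PSL}_2(17)$ whose reductions contain the 3-dimensional module have degrees $16=3+13$ and $18=3+15$. Their fields are $\mathbb Q(\cos\frac{2\pi}9)$ and $\mathbb Q(\sqrt2)$. This contradicts Lemma 8(4).

**Suppose $g(Y_\psi)=1$.** Let $b$ generate the split torus of $L$ considered above, of order $(\ell-1)/2$. By Lemma 8(2), $\ell\in\{5,7,13\}$, and the eigenvalues of $b$ on $H(Y_\psi)$ have order exactly $(\ell-1)/2$.

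Choose a constituent $\rho$ of $H(Y)$ with $\rho^{G_\psi}\ne0$. Then $\rho|_L$ shares a constituent with a principal series representation $\tau$ induced from a faithful character of $\langle b\rangle$.

If $\ell=5$, then (3) and (4) give $G_0\le L\times\{\pm1\}$. Both constituents of $\tau$ have field $\mathbb Q(\sqrt5)$, contrary to Lemma 8(4).

If $\ell=7$ or $13$, then $\tau$ is irreducible and extends to an orthogonal representation of $\mathrm{PGL}_2(\ell)$. So $\rho$ is this extension twisted by a character of $G_0/L$. In particular $\rho$ is not symplectic, and $\dim\rho^{G_\varphi}\le1$ for all $\varphi\ne0$.

For $\ell=7$, (3) and (4) give $[G_0:L]\le2$, so $\rho$ is realizable over $\mathbb R$. But $b$ acts on the line $\rho^{G_\psi}$ by a primitive cube root of unity, a contradiction.

For $\ell=13$, take a nonisotropic $\varphi$ whose stabilizer in $L$ is $C_7$. By (4), $G_\varphi=C_7$ if $-1\notin G_0$. Otherwise $G_\varphi=\langle C_7,-w\rangle$, for an involution $w\in L$ normalizing $C_7$. The character of $\tau$ has degree 14, vanishes on elements of order 7, and equals $-2$ on involutions. So $\rho^{C_7}$ is a plane on which $w$ acts as $-1$. If $-1\in G_0$, it acts as $-1$ on $H(Y_\psi)$ by Lemma 8(2), and hence on $\rho$. In both cases $\dim\rho^{G_\varphi}=2$, a contradiction.

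This proves Proposition 13. ∎

## 8. Conclusion

*Proof of Theorem 1.* Suppose first that $C\to Y$ is étale, so $g(Y)\ge1$. If $g(Y)\ge2$, then Corollary 9 and Propositions 11–13 give type (V).

If $g(Y)=1$, then $C$ has genus 1. The group $V$ acts on it without fixed points, hence by translations, so $r\le2$. A Frobenius element fixing $x$ defines a model $E/\mathbb F_q$ of $C$, which has a rational point by Hasse's bound. Both $V$ and $\Gamma=G_0$ are Frobenius-stable. The group $\Gamma$ is nontrivial because $C/\Gamma=\mathbb P^1$. It contains no nontrivial translation because it acts faithfully on $V$. This is type (III).

Now suppose that $C\to Y$ is ramified. If $\ell=p$, Proposition 6 applies. If $\ell\ne p$, Proposition 7 gives type (V) or a semiregular $G_0$. In the latter case $C=\mathbb P^1$ by Lemma 4. Then $V\le\mathrm{PGL}_2(k)$, so $n=4$ or $r=1$.

If $n=4$, then $f$ is equivalent to the map induced by doubling on an elliptic curve [DZ, Theorem 1.4 and the following remark]. This is type (III).

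If $r=1$, then $|G_0|\le2$. When $G_0=1$, the function $f$ has two totally ramified points. It is equivalent to $X^\ell$ if they are rational, and to a Rédei function otherwise. When $|G_0|=2$, there is exactly one totally ramified point, so $f$ is equivalent to a polynomial. An indecomposable exceptional polynomial of degree prime to $p$ is equivalent to a monomial or a Dickson polynomial [Mü]. This is type (I). ∎

*Proof of Corollary 2.* Parts 1–3 follow by comparing degrees, since an elliptic curve in characteristic $p$ has at most $p$ geometric $p$-torsion points.

For part 4, it suffices to show that an indecomposable exceptional function of squarefree degree has prime degree. Otherwise $A$ is almost simple, by the O'Nan–Scott theorem. By [GMS, Theorem 1.5], its socle is of Lie type, and a point stabilizer in the socle is one of:

- a subfield subgroup, for a field extension of odd degree;
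- a dihedral subgroup of $\mathrm{PSL}_2(Q)$, with $Q\ge8$ not prime;
- a torus normalizer in a Suzuki group;
- the stabilizer of an orthogonal frame in $\mathrm{PSU}_3(2^a)$, with $a>1$.

In each case the index is divisible by the square of the defining characteristic, a contradiction. ∎
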